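\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{\epsilon}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Horizontal Ricci on foliations]{Horizontal Ricci curvature lower bounds on totally geodesic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baudoin, Grong, Kuwada, and Thalmaier asked whether the generalized curvature-dimension inequality on a totally geodesic Yang-Mills foliation implies a measure contraction property. We show that a lower bound on the horizontal Ricci curvature is enough when the torsion is horizontally parallel. In particular, all left-invariant Riemannian and sub-Riemannian metrics on two-step nilpotent groups with $n$ generators satisfy $MCP(0,3n(n+1)^2)$, and the order $n^3$ is optimal. We also show that the answer is negative without an assumption on the torsion, even in positive curvature.
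\end{abstract}

\maketitle

\section{Introduction}

Two substitutes for a Ricci curvature lower bound are widely used in sub-Riemannian geometry. The first is the measure contraction property $MCP(K,N)$ of \cite{Oh, St}, which controls how fast a set loses volume when it is moved towards a point along geodesics. The second is the generalized curvature-dimension inequality $CD(\rho_1,\rho_2,\kappa,n)$ of Baudoin-Garofalo \cite{BaGa}, which is a Bochner inequality for the sub-Laplacian. On a totally geodesic Riemannian foliation of Yang-Mills type, it follows from a lower bound $\rho_1$ on the horizontal Ricci curvature and from bounds on the torsion (see Section \ref{Fol} for the definitions). The two conditions have many consequences in common, such as volume doubling \cite{BaBoGa}. Whether the second implies the first is stated as an open question in the introduction of \cite{BGKT}.

The measure contraction property was established for the Heisenberg groups in \cite{Ju}. It holds with a non-explicit $N$ on compact two-step analytic manifolds and two-step Carnot groups \cite{BaRi}, and on compact fat manifolds \cite{BMR}. Derivations from curvature bounds are known for Sasakian manifolds \cite{AgLe, LeLiZe, BGKT}. They are also known for H-type foliations which have either completely parallel torsion, or a parallel Clifford structure and the $J^2$ condition \cite{BGRV}. These derivations assume bounds on sectional curvatures or on several partial traces of the curvature. The exception is the theorem of Lee \cite{Le}, which shows that non-negative Ricci curvature is enough in the Sasakian case. Our main result covers all these classes of foliations under a Ricci bound alone, and it requires no algebraic condition on the distribution.

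\begin{thm}\label{main}
For each $n$ there is a constant $N_0$ with the following property. Let $M$ be a complete manifold with a totally geodesic Riemannian foliation of dimension $m$ and codimension $n$. Assume that the torsion is horizontally parallel and that $\Ric_\cH\geq -k^2$, where $k\geq 0$. Let $N=N_0+m$ and $K=-(N-1)k^2$.
\begin{enumerate}
\item If the horizontal distribution is bracket generating, then the sub-Riemannian space $(M,d_0,\vol)$ satisfies $MCP(K,N)$.
\item If the leaves have non-negative Ricci curvature, then the Riemannian spaces $(M,d_\e,\vol)$ of the canonical variation satisfy $MCP(K,N)$ for all $\e>0$.
\end{enumerate}
\end{thm}

Abnormal minimizers are allowed here, and the constants do not depend on the size or the non-degeneracy of the torsion. The proof also gives a sub-Laplacian comparison theorem (Corollary \ref{LapCom}).

Rifford \cite{Rif} observed that the Riemannian approximations of the Heisenberg group satisfy a uniform measure contraction property, and he left other structures as an open problem (see the discussion in \cite{BGRV}). For two-step groups, uniform volume doubling was recently proved in \cite{BiZh} (see \cite{EGS} for higher step). It is remarked in \cite{BiZh} that it is not clear how to transfer the measure contraction property to the Riemannian metrics. Our second result solves this problem in step two.

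\begin{thm}\label{main2}
Let $G$ be a connected two-step nilpotent Lie group with Lie algebra $\fg$, and let $n=\dim\fg/[\fg,\fg]$. Every left-invariant Riemannian or sub-Riemannian metric on $G$ satisfies $MCP(0,3n(n+1)^2)$ with respect to the Haar measure. The exponent cannot be replaced by a number smaller than $\frac16n(n+1)(2n+1)$.
\end{thm}

There is no such theorem in step three, since the Engel group satisfies no measure contraction property \cite{BoRi}. Finally, we show that the assumption on the torsion in Theorem \ref{main} cannot be weakened to the Yang-Mills condition. This answers the question of \cite{BGKT} in its general form.

\begin{thm}\label{counter}
There is a totally geodesic Yang-Mills foliation of $S^3\times S^2$ by circles which satisfies $CD(\frac12,\frac14,2,4)$ and for which $(M,d_0,\vol)$ satisfies $MCP(K,N)$ for no $K$ and $N$. Moreover, for any given $K$ and $N$, there is a closed real-analytic contact $5$-manifold with such a foliation which satisfies $CD(\frac12,\frac14,2,4)$ but not $MCP(K,N)$.
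\end{thm}

The first compact two-step manifold with no measure contraction property is due to Rizzi-Zhang \cite{RiZh}. The Bochner formula of \cite{BaGa} gives their structure a generalized curvature-dimension inequality with some negative $\rho_1$. However, its foliation is not Yang-Mills, which is a standing assumption in \cite{BGKT}, and it does not address the case $\rho_1\geq0$. Our example uses a geodesic whose first half is abnormal, a phenomenon discovered in \cite{MiRi}.

The idea behind Theorems \ref{main} and \ref{main2} comes from \cite{Le}. There, the Riccati equation for the Hessian $S$ of the squared distance is linearized by an inequality of the form $S^2\geq LS+SL^T-LL^T$ with a trial matrix $L$. The blocks of the equation are then added, so that the curvature appears only through its trace, at the price of a non-sharp $N$. We use this linearization in its integrated form, which is the index inequality, with trial fields that all have the same length. In higher corank there are two new difficulties. The trial fields have to satisfy constraints which may degenerate, and we handle these by an inequality for exponential sums. There is also a non-local term caused by the vertical derivative of the torsion, and we control it by a holonomy argument and by the minimality of the geodesic.

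Section \ref{Fol} contains the definitions and reduces Theorem \ref{main} to an estimate on the sub-Laplacian. This estimate is proved in Section \ref{Par}. Theorems \ref{main2} and \ref{counter} are proved in Sections \ref{Nil} and \ref{Ex}.

\section{Totally Geodesic Foliations and the Measure Contraction Property}\label{Fol}

In this section, we fix the notation, derive the index inequality, and begin the proof of Theorem \ref{main}. Our conventions are those of \cite{BGKT}.

Let $(M,g)$ be a complete connected Riemannian manifold with volume $\vol$. Assume that it carries a foliation with totally geodesic leaves for which $g=\ip{\cdot,\cdot}$ is bundle-like. Let $\cV$ be the tangent bundle of the leaves and let $\cH=\cV^\perp$. Their ranks are $m$ and $n$. The canonical variation is $g_\e=g_\cH\oplus\frac1\e g_\cV$, and its distance is denoted by $d_\e$. Its volume is a constant multiple of $\vol$. If $\cH$ is bracket generating, then $d_\e$ increases to the sub-Riemannian distance $d_0$ as $\e\to0$.

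The Bott connection $\nabla$ preserves $\cH$, $\cV$, and every $g_\e$. Its torsion is $T(A,B)=-[A_\cH,B_\cH]_\cV$. For $Z$ in $\cV$, a skew-symmetric map $J_Z$ of $\cH$ is defined by $\ip{J_ZX,Y}=\ip{Z,T(X,Y)}$. Let $R$ be the curvature of $\nabla$ and let $e_1,\dots,e_n$ be an orthonormal basis of $\cH$. The horizontal Ricci curvature is $\Ric_\cH(X,X)=\sum_i\ip{R(e_i,X)X,e_i}$. The Laplacian of $g_\e$ is $\Delta_\e=\Delta_\cH+\e\Delta_\cV$, where $\Delta_\cH$ and $\Delta_\cV$ are the $g$-traces of $\nabla^2$ over $\cH$ and $\cV$.

The torsion is \emph{horizontally parallel} if $\nabla_XT=0$ for all $X$ in $\cH$. The foliation is \emph{Yang-Mills} if $\sum_i(\nabla_{e_i}T)(e_i,\cdot)=0$. The inequality $CD(\rho_1,\rho_2,\kappa,n)$ says that
\[
\Gamma_2^\cH(f)+\nu\Gamma_2^\cV(f)\geq\frac1n(\Delta_\cH f)^2+\Big(\rho_1-\frac\kappa\nu\Big)|\nabla_\cH f|^2+\rho_2|\nabla_\cV f|^2
\]
for all smooth $f$ and all $\nu>0$, where $\Gamma_2^*(f)=\frac12\Delta_\cH|\nabla_*f|^2-\ip{\nabla_*f,\nabla_*\Delta_\cH f}$. By \cite[Section 2]{BaGa} (see also \cite{BGKT}), it holds on a Yang-Mills foliation if
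\begin{equation}\label{CD}
\Ric_\cH\geq\rho_1,\qquad -\tfrac14\tr(J_Z^2)\geq\rho_2|Z|^2,\qquad \sum_i|T(e_i,X)|^2\leq\kappa|X|^2.
\end{equation}

Next, we recall the definition from \cite{Oh}. Geodesics are minimizing and are parametrized on $[0,1]$ with constant speed, and $\ev_t(\gamma)=\gamma(t)$. Let
\[
\tau^N_t(r)=t\left(\frac{\sinh(tkr)}{\sinh(kr)}\right)^{N-1},
\]
which means $t^N$ if $kr=0$. The space $(M,d,\vol)$ satisfies $MCP(-(N-1)k^2,N)$ if, for each point $x$ and each Borel set $U$ of finite measure, there is a measure $\Pi$ on the geodesics starting from $x$ such that $(\ev_1)_*\Pi=\vol|_U$ and
\begin{equation}\label{MCP}
(\ev_t)_*\big(\tau_t^N(d(x,\ev_1))\,\Pi\big)\leq\vol,\qquad 0\leq t\leq1.
\end{equation}
The condition becomes weaker when $K$ decreases or $N$ increases. To verify it, it is enough to find $\Pi$ for $U=M$ and to restrict it.

The following identities are standard. We include the proof in order to fix the signs.

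\begin{prop}\label{ind}
Let $X,Y$ be horizontal and let $Z,W$ be vertical. Then
\begin{enumerate}
\item $R(X,Z)=0$ and $R(Z,W)X=0$,
\item $R(X,Y)Z=(\nabla_ZT)(X,Y)$, so $\ip{(\nabla_ZT)(X,Y),W}$ is skew in $Z,W$,
\item the restriction of $R$ to $\cH$ has the symmetries of a Riemann tensor, and its vertical derivatives vanish,
\item $(\nabla^2_{Z,W}T)(X,Y)=-R(T(X,Y),Z)W$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $T(T(\cdot,\cdot),\cdot)=0$, the Bianchi identities say that the cyclic sums of
\[
R(A,B)C-(\nabla_AT)(B,C)\quad\text{and}\quad(\nabla_AR)(B,C)+R(T(A,B),C)
\]
vanish. Apply the first one to $(X,Z,W)$, to $(X,Y,Z)$, and to three horizontal vectors, and separate the horizontal and vertical parts. This gives $R(Z,W)X=0$, assertion (2), and the symmetries in (3). It also shows that $R(X,Z)W$ is symmetric in $Z,W$ and that $R(Z,X)Y$ is symmetric in $X,Y$. A trilinear form which is symmetric in its first two entries and skew in its last two is zero, so $R(X,Z)=0$. The second identity now gives $(\nabla_ZR)(X,Y)=-R(T(X,Y),Z)$. Evaluating this on $\cH$ and on $\cV$ gives the remaining assertions.
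\end{proof}

We will also use the Ricci identity
\begin{equation}\label{RicId}
\nabla^2_{A,B}-\nabla^2_{B,A}=R(A,B)-\nabla_{T(A,B)}.
\end{equation}
By Proposition \ref{ind}(1), it shows that horizontal and vertical covariant derivatives commute.

Fix $\e>0$ and a point $x$, and let $r=d_\e(x,\cdot)$ and $f=\frac12r^2$. Let $y\neq x$ be a point outside the cut locus of $x$ and let $\gamma$ be the $g_\e$-geodesic from $x$ to $y$. Write $\dot\gamma=u+\e\zeta$ with $u$ in $\cH$ and $\zeta$ in $\cV$, and let $J=J_\zeta$. A prime denotes $\nabla_{\dot\gamma}$. The geodesic equation is
\begin{equation}\label{geo}
u'=-Ju,\qquad\zeta'=0,
\end{equation}
and $|u|^2+\e|\zeta|^2=r(y)^2$.

\begin{lem}\label{index}
Let $V=Y+W$ be a piecewise smooth field along $\gamma$ with $Y$ horizontal, $W$ vertical, and $V(0)=0$. Then $\nabla^2f(V(1),V(1))\leq I(V)$, where
\[
\begin{split}
I(V)=\int_0^1\Big[&\ip{Y',Y'+JY}-\ip{R(Y,u)u,Y}+\ip{(\nabla_YT)(Y,u),\zeta}\\
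&-2\ip{(\nabla_\zeta T)(Y,u),W}+\frac1\e|W'+T(Y,u)|^2-\e\ip{R(W,\zeta)\zeta,W}\Big]dt.
\end{split}
\]
\end{lem}

\begin{proof}
Let $\gamma_s$ be a variation with field $V$ and $\gamma_s(0)=x$. Let $E(s)=\frac12\int_0^1|\dot\gamma_s|^2_{g_\e}dt$ and $A=\nabla_s\partial_s\gamma_s$. At $s=0$, we have $\nabla_s\dot\gamma_s=V'+T(V,\dot\gamma)$ and
\[
\nabla_s\nabla_s\dot\gamma_s=A'+T(A,\dot\gamma)+R(V,\dot\gamma)V+(\nabla_VT)(V,\dot\gamma)+T(V,V').
\]
Insert these into $E''(0)=\int_0^1\big(|\nabla_s\dot\gamma_s|_{g_\e}^2+\ip{\nabla_s\nabla_s\dot\gamma_s,u+\zeta}\big)dt$. By (\ref{geo}), the terms containing $A$ integrate to $df(A(1))$. By Proposition \ref{ind}(1) and (2), the other terms add up to $I(V)$. Since $f(\gamma_s(1))\leq E(s)$ with equality at $s=0$, the lemma follows.
\end{proof}

In the next section we show that, under the assumptions of Theorem \ref{main},
\begin{equation}\label{Lap}
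\Delta_\cH f(y)\leq N_0\qquad\text{whenever }kr(y)\leq1,
\end{equation}
where $N_0$ depends only on $n$. In the remainder of this section we deduce the theorem from (\ref{Lap}).

Suppose that the Ricci curvature of the leaves is at least $-k_1$ along $\gamma$, where $k_1\geq0$. Apply Lemma \ref{index} to the fields $tZ_j$, where $Z_j$ is a parallel orthonormal frame of $\cV$. This gives $\e\Delta_\cV f\leq m+\e^2k_1|\zeta|^2\leq m+\e k_1r^2$. Let $N'\geq N+\e k_1r(y)^2$. By (\ref{Lap}), we have $\Delta_\e r\leq(N'-1)/r$ at the points of $\gamma$ where $kr\leq1$. At a point where $kr>1$, let $x_1$ be the point of $\gamma$ which precedes it by the distance $1/k$. The function $r(x_1)+d_\e(x_1,\cdot)$ touches $r$ from above there, so $\Delta_\e r\leq(N'-1)k$. In both cases $\Delta_\e r\leq(N'-1)k\coth(kr)$, with the usual meaning when $k=0$. By integration in polar coordinates, the injective map $y\mapsto\gamma(t)$ has Jacobian at least $\tau_t^{N'}(r(y))$.

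Let $\Pi_\e$ be the image of $\vol$ under $y\mapsto\gamma$. If $k_1=0$, then we have shown that $\Pi_\e$ satisfies (\ref{MCP}). This is assertion (2).

For assertion (1), let $\e\leq1$, and let $h\geq0$ and $0\leq\chi\leq1$ be continuous functions with compact support. The geodesics ending in the support of $\chi$ have bounded length and stay in a compact set, uniformly in $\e$. So we can take $N'=N+O(\e)$ for them, and
\begin{equation}\label{lim}
\int h(\gamma(t))\,\chi(\gamma(1))\,\tau_t^{N'}(d_\e(x,\gamma(1)))\,d\Pi_\e(\gamma)\leq\int h\,d\vol.
\end{equation}
For $\e\leq\e'\leq1$, the measure $\Pi_\e$ is carried by the closed set of curves from $x$ which are $d_0(x,\gamma(1))$-Lipschitz with respect to $d_{\e'}$. The map $\ev_1$ is proper on this set by the Arzel\`a-Ascoli theorem. Hence, along a sequence $\e\to0$, the measures $\Pi_\e$ converge vaguely to a measure $\Pi$ which is carried by $d_0$-geodesics and satisfies $(\ev_1)_*\Pi=\vol$. By Dini's theorem $d_\e\to d_0$ locally uniformly, so (\ref{lim}) passes to the limit. Letting $\chi$ increase to $1$ gives (\ref{MCP}).

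\section{Horizontally Parallel Torsion and the Measure Contraction Property}\label{Par}

In this section, we prove (\ref{Lap}). We assume that the torsion is horizontally parallel, that $\Ric_\cH\geq-k^2$, and that $kr(y)\leq1$. In particular, $k|u|\leq1$. The letter $C$ denotes constants which depend only on $n$.

Let $\fs$ be the bundle of skew-symmetric maps of $\cH$, with the inner product $\ip{A,B}=\frac12\tr(A^TB)$. Let $X\wedge Y=XY^T-YX^T$, so that $\ip{A,X\wedge Y}=\ip{AY,X}$. The curvature operator is the symmetric map of $\fs$ given by $\cR(X\wedge Y)=R(X,Y)|_\cH$. We also regard $T$ as a map from $\fs$ to $\cV$. Then $\ip{Ta,Z}=-\ip{J_Z,a}$.

Since horizontal and vertical derivatives commute, $\nabla T$ is horizontally parallel. By Proposition \ref{ind}(2), $J'=\e(\nabla_\zeta J)_\zeta=0$. We trivialize all bundles along $\gamma$ by parallel transport. Then $J$ and the skew-symmetric map $D=\ad_J$ of $\fs$ are constant, and $u(t)=e^{-tJ}u(0)$.

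\begin{lem}\label{omega}
For all $Z$ in $\cV$ and all $a,b$ in $\fs$,
\begin{equation}\label{om}
\ip{(\nabla_ZT)a,Tb}-\ip{(\nabla_ZT)b,Ta}=\ip{[J_Z,\cR a],b}.
\end{equation}
\end{lem}

\begin{proof}
Apply (\ref{RicId}) to $T$ and two horizontal vectors. By Proposition \ref{ind}(2),
\[
(\nabla_{Ta}T)b=R(a)Tb-T[\cR a,b]=(\nabla_{Tb}T)a-T[\cR a,b].
\]
Take the inner product with $Z$ and use the skew-symmetry in Proposition \ref{ind}(2). The left side of (\ref{om}) is then equal to $\ip{J_Z,[\cR a,b]}=\ip{[J_Z,\cR a],b}$.
\end{proof}

The next lemma gives trial fields whose index involves neither $\e$ nor the curvature of the leaves.

\begin{lem}\label{trial}
Let $Y$ be a horizontal field with $Y(0)=0$, and let $a(t)=\int_0^tY\wedge u$. If $a(1)=0$, then
\[
\nabla^2f(Y(1),Y(1))\leq\int_0^1\Big[\ip{Y',Y'+JY}-\ip{R(Y,u)u,Y}+\ip{D\cR a',a}\Big]dt.
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{index} with $W=-Ta$, which vanishes at both ends. Let $P=\nabla_\zeta T$. Then $T'=\e P$ and $P'=\e\nabla^2_{\zeta,\zeta}T$. In particular, $W'+T(Y,u)=-\e Pa$. By Proposition \ref{ind}(4), the last three terms in the integrand of $I$ add up to
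\[
2\ip{Pa',Ta}+\ip{Pa,T'a}+\ip{P'a,Ta}=\frac{d}{dt}\ip{Pa,Ta}+\ip{Pa',Ta}-\ip{Pa,Ta'}.
\]
The derivative integrates to zero, and the rest equals $\ip{D\cR a',a}$ by (\ref{om}).
\end{proof}

The last term in Lemma \ref{trial} vanishes if $\nabla T=0$, but it is present, for instance, on $3$-Sasakian manifolds. We now relate it to the Ricci curvature. The argument resembles the classical proof that quaternion-K\"ahler manifolds are Einstein (see \cite{CMS} for related structure results).

\begin{lem}\label{hol}
Along $\gamma$, we have $D\cR=D(\cR_+-\cR_-)$, where $\cR_\pm$ are constant non-negative symmetric maps which commute with $D$ and vanish on $\ker D$. Moreover, $\cR_-\leq k^2$ and, at each point of $\gamma$ and for each $v$ in $\cH$,
\begin{equation}\label{Rplus}
\sum_i\ip{\cR_+(e_i\wedge v),e_i\wedge v}\leq n^2\big(\Ric_\cH(v,v)+k^2|v|^2\big).
\end{equation}
\end{lem}

\begin{proof}
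Define $\Psi:\cV\oplus(\cV\otimes\cV)\to\fs$ by $\Psi(Z)=J_Z$ and $\Psi(W\otimes Z)=(\nabla_WJ)_Z$. This map is horizontally parallel. By Proposition \ref{ind}(4), each second vertical derivative $(\nabla^2_{W_1,W_2}J)_Z$ equals $J_{Z_1}$ for a vector $Z_1$ which depends tensorially on $W_1,W_2,Z$. Thus $\Psi$ satisfies a linear equation $\Psi'=\Psi\Gamma$ along every curve, and its image $\mathcal E$ is a parallel subbundle of $\fs$.

We claim that
\begin{equation}\label{comm}
\ad_A\circ\cR=\cR\circ\ad_A,\qquad\ad_A\circ\nabla\cR=0\qquad\text{for all }A\text{ in }\mathcal E.
\end{equation}
Let $A=J_Z$. The first equation holds because the left side of (\ref{om}) is skew in $a,b$. The second holds in horizontal directions because that side is horizontally parallel, and in vertical directions by Proposition \ref{ind}(3). Both $\cR$ and $\nabla\cR$ are vertically parallel, so a vertical differentiation gives (\ref{comm}) for $A=(\nabla_WJ)_Z$.

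Let $\fm$ be the parallel subbundle spanned by $[\mathcal E,\fs]$. By (\ref{comm}) and its transpose, $\cR$ preserves $\fm$ and its restriction to $\fm$ is parallel. So the eigenvalues $c$ of this restriction are constant and the eigenbundles $\fm_c$ are parallel. Fix $c\neq0$. A parallel subbundle is invariant under the curvature, so $[\cR b,\fm_c]\subset\fm_c$ for all $b$ in $\fs$. Since $\fm_c$ lies in the image of $\cR$, it is a Lie subalgebra. If $b\perp\fm_c$ and $A,A'$ are in $\fm_c$, then $\ip{[\cR b,A],A'}=\ip{\cR b,[A,A']}=0$, and so $[\cR b,A]=0$. Hence, for an orthonormal basis $A_\alpha$ of $\fm_c$,
\[
[\cR b,A]=c\sum_\alpha\ip{A_\alpha,b}[A_\alpha,A]\qquad\text{for all }b\text{ in }\fs\text{ and }A\text{ in }\fm_c.
\]
Take $b=e_i\wedge v$, apply both sides to $e_i$, and sum over $i$. The first Bianchi identity gives $\sum_iR(e_i,v)Ae_i=-(\cR A)v=-cAv$. Regarding $\Ric_\cH$ as an endomorphism, we obtain
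\[
A\,\Ric_\cH-cA=c\sum_\alpha[A_\alpha,A]A_\alpha=c\,\mathcal CA,\qquad\mathcal C=-\frac12\sum_\alpha\ad_{A_\alpha}^2.
\]
The last equality holds because $\ad_A$ is skew on $\fm_c$, which gives $\sum[A_\alpha,A]A_\alpha=-\sum A_\alpha[A_\alpha,A]$.

The map $\mathcal C$ of $\fm_c$ is symmetric and non-negative, and it does not depend on the basis. Choose the $A_\alpha$ to be its eigenvectors, with eigenvalues $\gamma_\alpha\geq0$. By transposition, $\Ric_\cH A_\alpha=c(1+\gamma_\alpha)A_\alpha$. So the image of $A_\alpha$ lies in the eigenspace of $\Ric_\cH$ with eigenvalue $c(1+\gamma_\alpha)$. It follows that $c\geq-k^2$. The operator norm of $A_\alpha$ is at most $1$, so for $c>0$ it also follows that
\[
c\sum_i\ip{A_\alpha,e_i\wedge v}^2=c|A_\alpha v|^2\leq\Ric_\cH(v,v)+k^2|v|^2.
\]

Finally, the image of $D$ is an $\cR$-invariant subspace of $\fm$. Let $\cR_\pm$ be the positive and negative parts of $\cR$ on it, extended by zero. Summing the last inequality over all $\alpha$ and all $c>0$ gives (\ref{Rplus}).
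\end{proof}

Let $\lambda^2=\tr(J^TJ)$ and $\Lambda=1+2\lambda$. Let $\Sigma$ be the set of $\mu\neq0$ such that $i\mu$ is an eigenvalue of $D$. It is symmetric about $0$, and $|\mu|\leq2\lambda$ on it. Let $a_\mu$ denote the component of $a$ in the corresponding eigenspace of $\fs\otimes\mathbb C$. Using the Hermitian inner product, set
\[
b_\mu=\sum_j\ip{\cR_+(e_j\wedge u)_\mu,(e_j\wedge u)_\mu}\geq0,\qquad\beta_l=\sum_{\mu\in\Sigma}|\mu|^lb_\mu\quad(l=0,1,2).
\]
These numbers do not depend on the basis $e_j$. They do not depend on $t$ either, because
\begin{equation}\label{rot}
e^{-tJ}e_j\wedge u(t)=e^{-tD}(e_j\wedge u(0)).
\end{equation}

We now give the same length to all the trial fields, so that the curvature enters through its trace. For $\sigma$ in $[0,1]$, let $e_j(t)=e^{-\sigma tJ}e_j$. For a real piecewise smooth function $\phi$ with $\phi(0)=0$, let $a_j(t)=\int_0^t\phi\,e_j\wedge u$. We call $\phi$ \emph{$\sigma$-admissible} if $a_j(1)=0$ for all $j$. In this case, we apply Lemma \ref{trial} to $Y=\phi\,e_j$ and sum over $j$:
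\begin{equation}\label{trace}
\begin{split}
\phi(1)^2\Delta_\cH f(y)\leq{}&\int_0^1\Big[n\phi'^2-\big(\sigma(1-\sigma)\lambda^2+\Ric_\cH(u,u)\big)\phi^2\Big]dt\\
&+\sum_j\int_0^1\ip{D\cR a_j',a_j}dt.
\end{split}
\end{equation}
The contribution of $\cR_-$ to the last term is at most $n\lambda k^2|u|^2\|\phi\|_{L^1}^2\leq n\lambda\int\phi^2$. By (\ref{Rplus}), we have $-\Ric_\cH(u,u)\leq1-\beta_0/n^2$. Therefore,
\begin{equation}\label{master}
\phi(1)^2\Delta_\cH f(y)\leq\int_0^1\Big[n\phi'^2+\Big(n\Lambda-\frac{\beta_0}{n^2}-\sigma(1-\sigma)\lambda^2\Big)\phi^2\Big]dt+Q(\phi),
\end{equation}
where $Q(\phi)=\sum_j\int_0^1\ip{D\cR_+a_j',a_j}dt$. The Cauchy-Schwarz inequality in each eigenspace of $D$ gives
\begin{equation}\label{Q}
|Q(\phi)|\leq\sum_\mu|\mu|b_\mu\iint_{s<t}|\phi(s)\phi(t)|\,ds\,dt=\frac{\beta_1}{2}\|\phi\|_{L^1}^2.
\end{equation}

When $\phi(1)=0$, inequality (\ref{master}) expresses the minimality of $\gamma$. We use it in this way, first with $\sigma=1$ and then with $\sigma=\frac12$, to bound $\Lambda$ and $\beta_1$. Let $\hat w(\xi)=\int w(t)e^{-i\xi t}dt$.

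\begin{lem}\label{poly}
Let $p$ be a real polynomial of degree at most $d$ such that $\int_\Real p|\hat w|^2\geq0$ for all complex $w$ in $C_c^\infty(0,1)$. Then the measure of $\{p<0\}$ is bounded by a constant depending only on $d$.
\end{lem}

\begin{proof}
Suppose that $p<0$ on a closed interval of length $L\geq1$, and let $\xi_0$ be a maximum point of $|p|$ on it. By scaling and the equivalence of norms on polynomials, $|p^{(j)}(\xi_0)|\leq C_dL^{-j}|p(\xi_0)|$. Fix $\chi$ in $C^\infty_c(0,1)$ with $\int|\hat\chi|^2=1$, and take $w=e^{i\xi_0t}\chi$. Taylor's formula gives
\[
0\leq\int p(\xi_0+\xi)|\hat\chi(\xi)|^2d\xi\leq-|p(\xi_0)|\big(1-C_d'/L\big).
\]
So $L\leq C_d'$. The set $\{p<0\}$ has at most $d+1$ components.
\end{proof}

\begin{lem}\label{res}
$\beta_1\leq C\Lambda^{5/2}$.
\end{lem}

\begin{proof}
Let $\sigma=1$, and let $\phi$ be a real function in $C_c^\infty(0,1)$ such that $\hat\phi=0$ on $\Sigma\cup\{0\}$. By (\ref{rot}), $\phi$ is admissible and $(a_j)_\mu=\Phi_\mu\,(e_j\wedge u(0))_\mu$, where $\Phi_\mu(t)=\int_0^t\phi(s)e^{-i\mu s}ds$ has compact support. By Plancherel's theorem, and since $|\hat\phi|$ is even,
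\[
Q(\phi)=\sum_\mu i\mu b_\mu\int\Phi_\mu'\overline{\Phi_\mu}\,dt=-\sum_\mu\int\frac{\mu b_\mu|\hat\phi|^2}{\xi-\mu}\frac{d\xi}{2\pi}=-\sum_\mu\int\frac{\mu^2b_\mu|\hat\phi|^2}{\xi^2-\mu^2}\frac{d\xi}{2\pi}.
\]
Therefore, (\ref{master}) says that $\int s|\hat\phi|^2\geq0$, where
\[
s(\xi)=n\xi^2+n\Lambda-\frac{\beta_0}{n^2}-\sum_{\mu\in\Sigma}\frac{\mu^2b_\mu}{\xi^2-\mu^2}.
\]
Since $s$ is even and $\Sigma=-\Sigma$, this inequality extends to complex $\phi$ by taking real and imaginary parts. We may thus take $\hat\phi=q\hat w$, where $q(\xi)=\xi\prod_{\mu\in\Sigma}(\xi-\mu)$ and $w$ is any function in $C_c^\infty(0,1)$. Lemma \ref{poly}, applied to $p=sq^2$, shows that
\begin{equation}\label{neg}
|\{s<0\}|\leq C.
\end{equation}

In particular, $s(\xi)\geq0$ for some $\xi$ in $[\Lambda,\Lambda+C+1]$. The sum over $\Sigma$ is non-negative there, so $\beta_0\leq C\Lambda^2$. It follows that $\beta_2\leq C_1\Lambda^4$, where $C_1\geq3n$ depends only on $n$. To improve this, we use Boole's identity \cite{Bo}: if $m_j\geq0$, the $z_j$ are real, and $\theta>0$, then the set of real $z$ with $\sum m_j/(z-z_j)>\theta$ has measure $\sum m_j/\theta$. So the set
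\[
\Omega=\Big\{z:\ \sum_\mu\frac{\mu^2b_\mu}{z-\mu^2}>C_1\Lambda^2\Big\}
\]
has measure $\beta_2/(C_1\Lambda^2)$. It is contained in $(0,2\Lambda^2)$, because the sum is at most $\beta_2/\Lambda^2$ when $z\geq2\Lambda^2$. For $z$ in $\Omega$, we have $s(\sqrt z)<2n\Lambda^2+n\Lambda-C_1\Lambda^2\leq0$. Hence $|\Omega|\leq2\sqrt2\,\Lambda\,|\{s<0\}|$, and (\ref{neg}) gives $\beta_2\leq C\Lambda^3$. The lemma follows from $\beta_1^2\leq\beta_0\beta_2$.
\end{proof}

\begin{lem}\label{bdd}
$\Lambda\leq C$ and $\beta_1\leq C$.
\end{lem}

\begin{proof}
Let $\sigma=\frac12$ and $\ell=\Lambda^{-5/6}\leq1$. Admissibility consists of fewer than $n^3$ linear conditions. So some non-zero combination $\phi$ of the functions $\sin(j\pi t/\ell)$, $1\leq j\leq n^3$, extended by zero to $t\geq\ell$, is admissible. It satisfies $\int\phi'^2\leq C\ell^{-2}\int\phi^2$ and $\|\phi\|_{L^1}^2\leq\ell\int\phi^2$. By (\ref{master}), (\ref{Q}), and Lemma \ref{res},
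\[
\frac{\lambda^2}{4}\leq C\ell^{-2}+n\Lambda+\frac{\beta_1\ell}{2}\leq C\Lambda^{5/3}.
\]
Since $\Lambda=1+2\lambda$, this bounds $\Lambda$, and Lemma \ref{res} then bounds $\beta_1$.
\end{proof}

It remains to find an admissible function with $\phi(1)=1$ and bounded energy. We use the following inequality \cite[Theorem 2.3]{Er}. If $p(t)=\sum_{j=1}^lc_je^{i\lambda_jt}$ with complex $c_j$ and real $\lambda_j$, then
\begin{equation}\label{Kos}
\max_{[0,1]}|p|\leq\frac{\pi l}{2}\|p\|_{L^2(0,1)}.
\end{equation}
It is due to K\'os, and the constant $\pi/2$ is due to Denisov.

\begin{lem}\label{profile}
There is a $0$-admissible function $\phi$ such that $\phi(1)=1$ and $\int_0^1\phi'^2\leq\frac{\pi^2}{4}(n+1)^2$.
\end{lem}

\begin{proof}
Let $X(t)=\int_0^te^{-sJ}u(0)\,ds$, and let $\mathcal P$ be the real span of $1$ and the components of $X$. Each element of $\mathcal P$ is a sum of at most $n+1$ imaginary exponentials or, when $J$ is singular, a uniform limit of such sums. By (\ref{Kos}), there is $h$ in $\mathcal P$ such that $\|h\|_{L^2}\leq\frac\pi2(n+1)$ and $\int_0^1hp=p(1)$ for all $p$ in $\mathcal P$. Let $\phi(t)=\int_0^th$. Then $\phi(1)=1$ and $\int_0^1\phi u=X(1)-\int_0^1hX=0$.
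\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert the function of Lemma \ref{profile} into (\ref{master}) with $\sigma=0$. Since $\|\phi\|_{L^1}\leq\|\phi\|_{L^2}\leq\|\phi'\|_{L^2}$, it follows from (\ref{Q}) that
\[
\Delta_\cH f(y)\leq\Big(n+n\Lambda+\frac{\beta_1}{2}\Big)\frac{\pi^2}{4}(n+1)^2.
\]
By Lemma \ref{bdd}, this proves (\ref{Lap}). The theorem follows by Section \ref{Fol}.
\end{proof}

The proof contains the following comparison theorem.

\begin{cor}\label{LapCom}
Assume that the torsion is horizontally parallel and that $\Ric_\cH\geq0$. Then, for every $\e>0$,
\[
\Delta_\cH\, d_\e^2(x,\cdot)\leq2N_0
\]
outside the cut locus of $x$. The same holds for $\e=0$ if $\cH$ is bracket generating. If $\nabla T=0$, then one can take $N_0=\frac{\pi^2}{4}n(n+1)^2$.
\end{cor}

\begin{proof}
The first assertion is (\ref{Lap}). The second follows because $d_\e\to d_0$ smoothly outside the sub-Riemannian cut locus \cite[Section 2]{BGRV}. If $\nabla T=0$, then $D\cR=0$ by (\ref{om}), and the value of $N_0$ follows from (\ref{trace}) and Lemma \ref{profile}.
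\end{proof}

\section{The case of nilpotent groups}\label{Nil}

In this section, we apply Corollary \ref{LapCom} to left-invariant metrics.

\begin{proof}[Proof of Theorem \ref{main2}]
Given a left-invariant Riemannian metric, let $\cV=[\fg,\fg]$ and $\cH=\cV^\perp$. Since $\cV$ is central, it defines a totally geodesic Riemannian foliation, and $m\leq\frac12n(n-1)$. The connection for which the left-invariant fields are parallel is metric and has torsion $-[A_\cH,B_\cH]_\cV$, so it is the Bott connection. Hence $R=0$ and $\nabla T=0$. By Corollary \ref{LapCom} and Section \ref{Fol}, the metric satisfies $MCP(0,N)$ with
\[
N=\frac{\pi^2}{4}n(n+1)^2+m\leq3n(n+1)^2.
\]
A left-invariant sub-Riemannian distance is an increasing limit of left-invariant Riemannian ones, obtained by penalizing a complement of the distribution. The limiting argument at the end of Section \ref{Fol} applies to this family without change.

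For the lower bound, consider the free two-step Carnot group $\Real^n\oplus\Lambda^2\Real^n$. By \cite{Riz}, $MCP(0,N)$ implies that $N$ is at least the geodesic dimension. By \cite[Section 5]{ABR}, the latter is the minimum of $\sum_j(2j-1)(k_j-k_{j-1})$ over ample geodesics, where $k_0=0$ and $k_j$ is the dimension of the $j$-th space of the geodesic flag. For the geodesic with horizontal velocity $e^{-tJ}u$, this space is
\[
\Real^n\oplus\big(\Real^n\wedge\mathrm{span}\{u,Ju,\dots,J^{j-2}u\}\big).
\]
The minimum is attained when $u$ is a cyclic vector of $J$, and then $k_j-k_{j-1}=n-j+1$ for $1\leq j\leq n$. The sum equals $\frac16n(n+1)(2n+1)$ (see also \cite{GoZh}).
\end{proof}

\section{A counterexample}\label{Ex}

In this section, we prove Theorem \ref{counter}. The trial fields of Section \ref{Par} satisfy $\int_0^1T(Y,u)\,dt=0$ when $\e=0$. If $T(\cdot,u)$ is concentrated near $t=1$, then this constraint forces a large energy. We show that the Yang-Mills condition does not prevent such a concentration.

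\begin{proof}[Proof of Theorem \ref{counter}]
Let $B=S^2\times S^2$, let $g_0$ be the product of the unit round metrics, and let $\omega_1,\omega_2$ be the area forms of the factors. For a smooth function $\psi$ and a rational number $q$, let
\[
g_B=e^{2\psi}g_0,\qquad F=\omega_1+q\omega_2.
\]
The periods of $F$ form a group $L\mathbb Z$. So there is a principal $\Real/L\mathbb Z$-bundle $M\to B$ with a connection form $\eta$ such that $d\eta=F$. If $q=0$, then $M=S^3\times S^2$. If $q\neq0$, then $\eta$ is a contact form. The bundle and $\eta$ can be taken to be homogeneous, and hence real-analytic.

For the metric $g_B+\eta^2$, the fibers form a totally geodesic Riemannian foliation. Its torsion is $F$ times the unit vertical field, and $\Ric_\cH$ is the Ricci curvature of $g_B$. Since $F$ has no zeros, $\cH$ is bracket generating. The Hodge star on $2$-forms is conformally invariant in dimension four, so $F$ is coclosed for every $\psi$. This is the Yang-Mills condition. If $\psi=0$ and $q=0$, then (\ref{CD}) holds with $(\rho_1,\rho_2,\kappa)=(1,\frac12,1)$. Therefore, $CD(\frac12,\frac14,2,4)$ holds whenever $\|\psi\|_{C^2}$ and $|q|$ are small.

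Let $q=0$ and $\psi(p_1,p_2)=a(p_1)b(p_2)$. Here $b$ is a smooth function which vanishes on the closed southern hemisphere and is positive elsewhere. The function $a$ is small in $C^2$, and $da(p)\neq0$ at some point $p$. Let $c:[0,1]\to B$ be a $g_B$-geodesic of small length $r$ such that $c(\frac12)$ lies on the equator of $\{p\}\times S^2$, and $\dot c(\frac12)$ is tangent to this sphere and points north. We claim that
\begin{equation}\label{half}
F(\dot c,\cdot)=0\ \text{ on }[0,\tfrac12],\qquad F(\dot c,\cdot)\not\equiv0\ \text{ on }[0,1].
\end{equation}
Indeed, $\psi$ and $d\psi$ vanish over the southern hemisphere, so the first half of $c$ is a meridian of $\{p\}\times S^2$. If $F(\dot c,\cdot)$ vanished identically, then $c=(p,c_2)$. The first component of the geodesic equation of $e^{2\psi}g_0$ would then read $b(c_2(t))\nabla a(p)=0$, which is false for $t$ slightly larger than $\frac12$.

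We use normal coordinates $v$ of $g_B$ centered at $c(0)$ on the ball $|v|<2r$, so that $c(t)=tv_0$ with $|v_0|=r$. By the Gauss lemma, $|\dot v|_{g_B}^2=|\dot v|^2+O(|v\wedge\dot v|^2)$, uniformly in the center. Consider a curve $v=tv_1+w$ in this ball with $w(0)=w(1)=0$. Then $v\wedge\dot v=v\wedge\dot w+w\wedge v_1$. So we can fix $r$ small enough that
\begin{equation}\label{energy}
\frac12\|\dot w\|_{L^2}^2\leq\int_0^1|\dot v|_{g_B}^2dt-|v_1|^2\leq2\|\dot w\|_{L^2}^2
\end{equation}
for all such curves.

Trivialize the bundle over the ball, so that $\eta=dz+\alpha$ with $d\alpha=F$, and let $x=(0,0)$. The horizontal lift from $x$ of a curve $v$ has fiber coordinate $z_t(v)=-\int_0^t\alpha(\dot v)$. For $w(0)=0$ and $\|\dot w\|_{L^2}$ small, Taylor's formula and an integration by parts give
\begin{equation}\label{flux}
z_t(c+w)=z_t(c)-\alpha_{c(t)}(w(t))-\int_0^tF(w,\dot c)+O(\|\dot w\|_{L^2}^2).
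\end{equation}

Let $U_\delta$ be the coordinate ball of radius $\delta$ centered at $(v_0,z_1(c))$. From now on, $C$ denotes constants independent of $\delta$. By (\ref{half}), there is a smooth $w_0$ which vanishes at $0$ and $1$ and satisfies $\int_0^1F(w_0,\dot c)\neq0$. So the map $(v_1,s)\mapsto(v_1,z_1(tv_1+sw_0))$ is a local diffeomorphism at $(v_0,0)$. For small $\delta$, each point $(v_1,z)$ of $U_\delta$ is therefore reached by the lift of a curve $tv_1+sw_0$ with $|s|\leq C\delta$. By (\ref{energy}), its squared $d_0$-distance from $x$ is at most $|v_1|^2+C\delta^2$. It follows that every geodesic from $x$ to $U_\delta$ stays over the ball. By (\ref{energy}) again, it projects to a curve $c+w$ with $\|\dot w\|_{L^2}\leq C\delta$.

Let $\vartheta=\max_{[0,1/2]}|F(\dot c,\cdot)|$. By (\ref{flux}), the midpoints of all these geodesics lie in the set $Z_\delta$ defined by
\[
\big|v-\tfrac12v_0\big|\leq C\delta,\qquad\big|z-z_{1/2}(c)+\alpha_{c(1/2)}\big(v-\tfrac12v_0\big)\big|\leq C\delta(\delta+\vartheta).
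\]
Its volume is at most $C\delta^5(\delta+\vartheta)$, whereas $\vol(U_\delta)\geq\delta^5/C$. On the other hand, (\ref{MCP}) implies that $\vol(Z_\delta)\geq\vol(U_\delta)\min_{[0,2r]}\tau^N_{1/2}$. Letting $\delta\to0$, we see that $MCP(K,N)$ with $K\leq0$ forces
\begin{equation}\label{final}
0<\min_{[0,2r]}\tau^N_{1/2}\leq C\vartheta.
\end{equation}
Since $\vartheta=0$ by (\ref{half}), the first assertion follows.

For the second assertion, let $q_j=1/j$, and let $\psi_j$ be real-analytic functions which converge to $\psi$ in $C^\infty$. We repeat the argument in the normal coordinates of $e^{2\psi_j}g_0$ at $c(0)$, with the same $r$, $v_0$, and $w_0$. These coordinates and the forms $\alpha_j$ can be chosen to converge smoothly. So (\ref{final}) holds for all large $j$ with one constant $C$. (The length of the fibers affects only how small $\delta$ has to be.) Since $\vartheta_j\to0$, any given $MCP(K,N)$ fails when $j$ is large.
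\end{proof}

The contact forms in this proof degenerate as $j\to\infty$. We do not know whether Theorem \ref{main} holds for H-type foliations whose torsion is not horizontally parallel.

\end{document}
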